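\documentclass[12pt,onecolumn]{article}

\usepackage{enumerate}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand*{\cL}{\mathcal{L}}
\newcommand*{\cV}{\mathcal{V}}
\newcommand*{\cK}{\mathcal{K}}
\newcommand*{\cG}{\mathcal{G}}
\newcommand*{\cS}{\mathcal{S}}
\newcommand*{\BB}{\mathbb{B}}
\newcommand*{\DD}{\mathbb{D}}
\newcommand*{\bM}{{\bf M}}
\newcommand*{\bX}{{\bf X}}
\newcommand*{\bY}{{\bf Y}}
\newcommand*{\bP}{{\bf P}}
\newcommand*{\nop}{n_{\mathrm{op}}}
\newcommand{\tr}{\mathop{\mathrm{Tr}}\nolimits}
\newcommand{\pf}{\mathop{\mathrm{Pf}}\nolimits}
\newcommand{\re}{\mathop{\mathrm{Re}}\nolimits}
\newcommand{\im}{\mathop{\mathrm{Im}}\nolimits}
\newcommand*{\ket}[1]{|#1\rangle}
\newcommand*{\pair}[2]{\langle #1,#2\rangle}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}

\title{Classical simulation of dissipative\\ fermionic linear optics with interactions}
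\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fermionic linear optics remains classically simulable in the presence of linear Lindblad operators. We show that its gate set can be enlarged further, to include interactions and nonlinear dissipation such as pair loss. Suppose that the interacting modes undergo single-particle loss and gain at rates between $\gamma$ and $\Gamma$, and that each interacting gate lasts for a time of at least $1/\Gamma$. If the strength of the quartic terms per mode is below a constant times $\gamma^2/\Gamma$, then a randomized polynomial-time algorithm samples the outcomes of any adaptive computation and estimates each outcome probability to small relative error. The steady state can be sampled as well. The threshold is independent of the system size, the evolution time and the quadratic Hamiltonian, and no dephasing is required. For large $\Gamma/\gamma$ it is optimal up to a constant factor: above a larger multiple of $\gamma^2/\Gamma$, the model is universal for quantum computation.
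\end{abstract}

\section{Introduction}
Non-interacting fermions are one of the few kinds of quantum matter whose dynamics a classical computer can follow for any system size and any length of time. The associated model of computation, fermionic linear optics, is efficiently simulable~\cite{Valiant,TD,Knill}. Bravyi and K\"onig~\cite{BK} showed that this is still so if the fermions exchange single particles with a Markovian bath. Without noise, on the other hand, a quartic interaction makes the model universal~\cite{BKit}. Fermions in the laboratory both interact and dissipate. One would therefore like to know how much interaction a given amount of dissipation can offset.

For lattice spin systems, efficient simulation is possible once the noise rate exceeds all couplings between sites~\cite{TC}. For fermions one expects more, since hopping is not by itself a source of hardness. Gonz\'alez-Garc\'ia, Gorshkov, Cirac and Trivedi~\cite{GGCT} confirmed this for dephasing. They showed that dephasing at twice the strength of an on-site interaction keeps the state a mixture of Gaussian states, whatever the hopping, and they obtained an efficient sampler. They also observed that the mechanism fails for particle loss and gain: at short times, such noise cannot keep the state a mixture of Gaussians, however strong it is. The baths of~\cite{BK} are of exactly this type.

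Here we show that loss and gain do suffice for efficient simulation. We allow arbitrary weak interactions of bounded degree, together with weak nonlinear Lindblad operators. The quadratic Hamiltonian may be nonlocal, time-dependent and arbitrarily strong. The interacting gates may last arbitrarily long, and they may be interleaved adaptively with all the operations of~\cite{BK}, including noiseless unitaries and ideal measurements. We also show that the admissible interaction strength is the largest possible up to a constant factor, unless quantum computers can be simulated classically.

Several other algorithms apply to fermions that are close to being free. Propagation and sampling methods approximate time-evolved observables of closed~\cite{FFF,ZMT} and open~\cite{FFFopen} systems. In thermal equilibrium, weakly interacting fermions admit efficient algorithms for the partition function~\cite{Chen} and for sampling~\cite{HZL}. Angrisani and Mhiri~\cite{AM} simulate fermion sampling under thermal loss, where a non-Gaussian input passes through a linear interferometer. Our task is to reproduce the entire measurement record of a system that interacts throughout its evolution. This requires control of the state conditioned on exponentially unlikely events.

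\section{Dissipative fermionic linear optics\label{sec:dflo}}
We describe $N$ fermionic modes by the Majorana operators $c_{2j-1}=a_j+a_j^\dagger$ and $c_{2j}=i(a_j-a_j^\dagger)$. All states are even, meaning that they commute with the total parity. A \emph{quadratic Liouvillian} is a superoperator
\begin{align}
\cL_0(\rho)=-i[H,\rho]+\sum_\mu\left(2L_\mu\rho L_\mu^\dagger-\{L_\mu^\dagger L_\mu,\rho\}\right),\label{eq:free}
\end{align}
where $H=\frac i4\sum_{j,k}{\bf H}_{jk}c_jc_k$ with ${\bf H}$ real and antisymmetric, and $L_\mu=\sum_j\ell_{\mu,j}c_j$. Its dissipative part is determined by the \emph{bath matrix}
\[
\bM_{jk}=\sum_\mu\ell_{\mu,j}\ell_{\mu,k}^*\ ,
\]
which can be any positive semidefinite matrix. The model of~\cite{BK} starts in the vacuum and has the following operations:
\begin{enumerate}[(i)]
\item resetting a mode to the vacuum,
\item measuring the occupation number of a mode,
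\item evolving under a quadratic Liouvillian for any time.
\end{enumerate}
Gaussian unitaries are the case $\bM=0$ of (iii). Each operation may be chosen by an efficient classical computation from the earlier outcomes. The state remains Gaussian, and its covariance matrix can be updated in time $O(N^3)$ per operation~\cite{BK}. We use the same cost model, in which arithmetic operations are counted, and we allow the algorithm to draw uniform random numbers.

Shtanko, Deshpande, Julienne and Gorshkov~\cite{SDJG} added self-adjoint families of quadratic Lindblad operators, and unitary ones, to this list. They also showed that pair loss and incoherent hopping lead to universality. Their simulation represents the state as a mixture of Gaussian states, as do~\cite{GGCT} and the earlier work on noisy ancillas~\cite{dMCT,OGK}.

\section{Dissipative fermionic linear optics with interactions\label{sec:model}}
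Fix an integer $q\geq2$. A \emph{perturbation of degree $2q$} is a superoperator $\cV$ given as a sum of terms
\begin{align}
\rho\mapsto v\,c_{j_1}\cdots c_{j_l}\,\rho\,c_{j_{l+1}}\cdots c_{j_{2p}}+v^*\,c_{j_{2p}}\cdots c_{j_{l+1}}\,\rho\,c_{j_l}\cdots c_{j_1}\ ,\label{eq:term}
\end{align}
where $1\leq p\leq q$, $0\le l\le 2p$, $v\in\mathbb{C}$, and indices may repeat. It has \emph{strength} at most $U$ if, for every $j$, the sum of $|v|$ over the terms containing the index $j$ is at most $U$. No geometric locality is assumed. The case $q=2$ includes all quartic Hamiltonians and all quadratic Lindblad operators.

Given $0<\gamma\leq\Gamma$ and $U\ge0$, we keep (i)--(iii) and add the following gate.
\begin{enumerate}[(i)]\setcounter{enumi}{3}
\item Choose a set of \emph{active} modes, and let $\Pi$ be the projector onto their Majorana indices in $\mathbb{C}^{2N}$. Evolve for a total time of at least $1/\Gamma$ under a piecewise constant Lindblad generator $\cL_0(t)+\cV(t)$ that involves only active modes. Here $\cL_0(t)$ is a quadratic Liouvillian with
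\begin{align}
\gamma\Pi\leq\bM(t)\leq\Gamma\Pi\ ,\label{eq:noise}
\end{align}
and $\cV(t)$ is a perturbation of degree $2q$ and strength at most $U$.
\end{enumerate}
The other modes serve as a perfect memory during the gate. The parameter $\Gamma$ limits how quickly the active modes can be purified, whether by the bath or by measurements.

We show that computations made of (i)--(iv) can be simulated in polynomial time if
\begin{align}
U\leq\alpha_q\,\gamma\,(\gamma/\Gamma)^{q-1}\ ,\label{eq:threshold}
\end{align}
where $\alpha_q>0$ depends only on $q$ (Theorem~\ref{thm:main}). If $\Gamma/\gamma$ is large and $U$ exceeds this value by a sufficiently large constant factor, the model is universal (Theorem~\ref{thm:hard}). Unlike the algorithm of~\cite{BK}, ours is randomized and approximate. We have not optimized $\alpha_q$ or the degree of the polynomial.

As an example, take the Fermi-Hubbard model on any graph, with Lindblad operators $\sqrt{g_-}\,a_j$ and $\sqrt{g_+}\,a_j^\dagger$ on every mode. The eigenvalues of $\bM$ are $g_\pm/2$. For a fixed ratio $g_+/g_->0$, the state can be sampled at all times $t\geq1/g_-$, provided that the on-site interaction and the pair loss rate are below a constant times $g_-$. There is no condition on the hopping.

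\subsubsection*{Outline}
Section~\ref{sec:background} introduces Gaussian operators with complex covariance matrices and shows how dissipation contracts them. Section~\ref{sec:simulation} contains the simulation algorithm and its analysis. Section~\ref{sec:hard} proves universality above the threshold. The steady state is treated in Appendix~\ref{sec:steady}.

\section{Background\label{sec:background}}
We use the Grassmann calculus of Gaussian maps~\cite{B05}, which is closely related to third quantization~\cite{Prosen}. Throughout, $\|\cdot\|$ is the operator norm and $|\cdot|$ is the Euclidean norm.

\subsection{Grassmann description of Liouvillians}
For $S\subseteq\{1,\ldots,2N\}$, let $c_S$ be the increasing product of the $c_j$ with $j\in S$. For even $|S|$, the operator $\hat c_S=i^{|S|/2}c_S$ is Hermitian. We identify an even operator $O$ with the polynomial $\sum_S\tr(O\hat c_S)\,\theta_S$ in Grassmann variables $\theta_1,\ldots,\theta_{2N}$. Hermitian operators correspond to real polynomials. Write $\partial_j$ for the derivative in $\theta_j$, and $\pair{\cdot}{\cdot}$ for the bilinear form in which the monomials $\theta_S$ are orthonormal. Transposes of superoperators refer to this form, so that $\theta_j^T=\partial_j$.

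With $\omega=e^{-i\pi/4}$, the identification reads $c_S\mapsto2^N\omega^{|S|}\theta_S$, and this extends it to odd operators. Left and right multiplication by $c_j$ become
\begin{align}
\omega\theta_j+\omega^{-1}\partial_j\qquad\textrm{and}\qquad\pm(\omega\theta_j-\omega^{-1}\partial_j)\ ,\label{eq:leftright}
\end{align}
where the sign is the parity of the operator being multiplied.

For a complex antisymmetric matrix $M$, put
\[
e_M=\exp\Big(\sum_{j<k}M_{jk}\theta_j\theta_k\Big)=\sum_S\pf(M[S])\,\theta_S\ .
\]
These operators span the even operators. If $M$ is real and $\|M\|\leq1$, then $e_M$ is the Gaussian state with covariance matrix $M$. We have $\tr O=\pair{e_0}{O}$, as well as the standard Pfaffian identity
\begin{align}
\pair{e_D}{e_M}^2=\det(I-DM)\ .\label{eq:overlap}
\end{align}

It is shown in~\cite{BK} that a quadratic Liouvillian evolves a Gaussian state according to $e^{t\cL_0}e_M=e_{M(t)}$, where
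\begin{align}
\dot M=\bX M+M\bX^T+\bY\ ,\qquad\bX=-{\bf H}-\bP\ ,\quad\bP=4\re\bM\ ,\quad\bY=8\im\bM\ .\label{eq:forward}
\end{align}
Both $e^{t\cL_0}e_M$ and $e_{M(t)}$ are polynomials in $M$, so this also holds for complex $M$. Equivalently,
\begin{align}
\cL_0=\sum_{j<k}\bY_{jk}\theta_j\theta_k+\sum_{j,k}\bX_{jk}\theta_j\partial_k\label{eq:L0}
\end{align}
on even operators.

\subsection{Complex Gaussian maps}
Consider complex $4N\times4N$ matrices of the form
\begin{align}
K=\begin{pmatrix}A&B\\B^T&C\end{pmatrix},\qquad A^T=-A\ ,\quad C^T=-C\ .\label{eq:block}
\end{align}
Let $m_A$ be multiplication by $e_A$, and let $s_B$ be the substitution $\theta\mapsto B^T\theta$. The Gaussian map associated with $K$ is $\cG(K)=m_As_Bm_C^T$. The matrix $K_0=\left(\begin{smallmatrix}0&I\\I&0\end{smallmatrix}\right)$ gives the identity map, and $\cG(K)^T=\cG(K_0KK_0)$. If $F$ is of the form~\eqref{eq:block} with blocks $A,B,C$, then Taylor's formula gives
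\begin{align}
\cG(K_0+F)=\;:\!\exp\Big(\sum_{j<k}A_{jk}\theta_j\theta_k+\sum_{j,k}B_{jk}\theta_j\partial_k+\sum_{j<k}C_{jk}\partial_k\partial_j\Big)\!:\ .\label{eq:normal}
\end{align}
The colons denote normal ordering, which anticommutes all derivatives to the right.

If $I-CM$ is invertible, then
\begin{align}
\cG(K)e_M=\pair{e_C}{e_M}\,e_{M'}\ ,\qquad M'=A+BM(I-CM)^{-1}B^T\ .\label{eq:mobius}
\end{align}
The actions of $m_A$ and $s_B$ are immediate. That of $m_C^T$ follows by applying~\eqref{eq:overlap} to $\pair{e_D}{m_C^Te_M}=\pair{e_{C+D}}{e_M}$ and fixing the sign at $D=0$. Taking a Schur complement then gives the polynomial identity
\begin{align}
\pair{e_D}{\cG(K)e_M}^2=\det\big(I-K(D\oplus M)\big)\ .\label{eq:det}
\end{align}

Operations (i) and (ii) are of this type. Let $\Pi_j$ project onto the indices $2j-1,2j$, and let $J_j$ be the antisymmetric matrix whose only nonzero entry above the diagonal is a $1$ at $(2j-1,2j)$. Resetting mode $j$ is $\cG(K)$ with $A=J_j$, $B=I-\Pi_j$, $C=0$. Projecting it onto occupation number $n$ is $\frac12\cG(K)$ with $A=C=(-1)^nJ_j$, $B=I-\Pi_j$. In both cases $\|K\|=1$.

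We say that a linear map \emph{carries} a set of matrices $\BB$ into $\BB'$ if it sends each $e_M$ with $M\in\BB$ to a \emph{nonzero} multiple of some $e_{M'}$ with $M'\in\BB'$. For $0<r\leq1$ and a given set of active modes, define
\[
\BB_r=\{M=-M^T\ \textrm{complex}:\ \|\Lambda_rM\Lambda_r\|\leq1\}\ ,\qquad\Lambda_r=r^{-1/2}\Pi+(I-\Pi)\ .
\]
These sets increase with $r$. The largest, $\BB_1$, is the unit ball and does not depend on $\Pi$.

\begin{lemma}\label{lem:contraction}
If $\|K\|\leq1$ and $\|C\|<1$, then $\cG(K)$ carries $\BB_1$ into itself.
\end{lemma}
\begin{proof}
For $M\in\BB_1$ the matrix $I-CM$ is invertible, so the scalar in~\eqref{eq:mobius} is nonzero. Given a vector $x$, put $y=(I-CM)^{-1}B^Tx$. Then $K$ maps $(x,My)$ to $(M'x,y)$. Hence $|M'x|^2+|y|^2\leq|x|^2+|My|^2\leq|x|^2+|y|^2$.
\end{proof}

\subsection{Time evolution of complex Gaussian operators}
Dissipation moves both states and observables away from the boundary of the unit ball. The rate does not depend on the Hamiltonian and is described by
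\[
r(t)=1-\frac{\gamma}{2\Gamma}\left(1-e^{-8\Gamma t}\right)\in[\tfrac12,1]\ .
\]

\begin{lemma}\label{lem:flow}
Let $\cL_0$ be a quadratic Liouvillian and $t\geq0$. Then $e^{t\cL_0}$ and its transpose carry $\BB_1$ into itself. If $\cL_0$ involves only active modes and $\frac\gamma2\Pi\leq\bM\leq\Gamma\Pi$, then both maps carry $\BB_{r(t_0)}$ into $\BB_{r(t_0+t)}$ for every $t_0\geq0$.
\end{lemma}
\begin{proof}
The infinitesimal form of~\eqref{eq:mobius} shows that the transpose sends $e_D$ to a multiple of $e_{D(t)}$, where
\begin{align}
\dot D=\bX^TD+D\bX+D\bY D\ .\label{eq:backward}
\end{align}
The multiple is $\exp(-\frac12\int_0^t\tr(\bY D))$, which is nonzero as long as the solution exists.

We claim that~\eqref{eq:forward} and~\eqref{eq:backward} preserve the unit ball whenever the real, possibly time-dependent coefficients satisfy
\begin{align}
\bX+\bX^T=-2\bP\ ,\qquad\pm i\bY\leq2\bP\ .\label{eq:passive}
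\end{align}
Let $\sigma$ be the norm of the solution $Z$. Its right derivative is $\re x^\dagger\dot Zy$ for some unit vectors with $Zy=\sigma x$ and $Z^\dagger x=\sigma y$. Put $p=x^\dagger\bP x+y^\dagger\bP y\geq0$. By~\eqref{eq:passive}, both $|x^\dagger\bY y|$ and $|y^\dagger\bY x|$ are at most $p$. Therefore $\dot\sigma\leq(1-\sigma)p$ for~\eqref{eq:forward} and $\dot\sigma\leq\sigma(\sigma-1)p$ for~\eqref{eq:backward}. By Gr\"onwall's inequality, $\sigma$ cannot cross the value $1$. This proves the claim. The first statement follows, because $2\bP\pm i\bY$ are the positive semidefinite matrices $8\bM$ and $8\bM^*$.

For the second statement, write $r=r(t_0+t)$, so that $\dot r=8\Gamma(1-r)-4\gamma$. The matrices $\Lambda_rM\Lambda_r$ and $\Lambda_rD\Lambda_r$ solve~\eqref{eq:forward} and~\eqref{eq:backward} with $\bP$ replaced by $\bP'=\bP+\frac{\dot r}{2r}\Pi$, and with $\bY$ replaced by $\bY/r$ and $r\bY$, respectively. The hypothesis gives $\pm i\bY\leq2\bP-4\gamma\Pi$ and $\bP\leq4\Gamma\Pi$. Since
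\[
2r\bP'-(2\bP-4\gamma\Pi)=(1-r)(8\Gamma\Pi-2\bP)\geq0\ ,
\]
we obtain $\pm i\bY/r\leq2\bP'$. In particular $\bP'\geq0$, so $\pm ir\bY\leq2\bP'$ as well. The claim now applies to both rescaled equations.
\end{proof}

\section{Simulating interacting evolution\label{sec:simulation}}
Let $\nop$ bound the number of operations in a computation, where we count every constant piece of a gate (iv) and every term of its perturbation. Let $T$ bound the total duration of the gates (iv). Both bounds must hold for every sequence of outcomes.

\begin{theorem}\label{thm:main}
For every $q\geq2$ there is a constant $\alpha_q>0$ with the following property. Consider an adaptive computation on $N$ modes composed of the operations (i)--(iv), with $U\leq\alpha_q\gamma(\gamma/\Gamma)^{q-1}$. For any $0<\epsilon<1$, a randomized classical algorithm can
\begin{enumerate}[(a)]
\item estimate the probability of any given sequence of outcomes within a factor $1\pm\epsilon$, with success probability at least $2/3$,
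\item sample the outcomes with error at most $\epsilon$ in total variation distance,
\end{enumerate}
in time polynomial in $N$, $\nop$, $\Gamma T$ and $1/\epsilon$.
\end{theorem}

The proof has four steps. In Section~\ref{sec:kicks} we write an outcome probability as a sum over Gaussian circuits with signed weights. In Section~\ref{sec:zeros} we show that this sum has no zeros in a region of complex weights. In Section~\ref{sec:positive} we evaluate it for nonnegative weights with a Markov chain, and in Section~\ref{sec:extrapolate} we extrapolate to the actual weights. Throughout, we set
\[
\delta=\frac{\gamma}{3\Gamma}\ ,\qquad\kappa=\frac{\delta}{100q}\ .
\]
Note that $r(t)\leq1-\delta$ for $t\geq1/(2\Gamma)$.

\subsection{Expansion in Gaussian kicks\label{sec:kicks}}
Expanding an interaction in Gaussian insertions is familiar from continuous-time quantum Monte Carlo methods~\cite{RHJ}. We choose insertions that are close to the identity and that contain enough damping to be harmless in any number.

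Let $Q$ be a nonempty set of at most $2q$ active Majorana indices, with projector $\Pi_Q$, and put $K_Q=K_0(\Pi_Q\oplus\Pi_Q)$. Let $E$ be a real matrix of the form~\eqref{eq:block} with $\|E\|\leq1$, whose blocks are supported on $Q\times Q$. For complex $s$, define
\begin{align}
\cK(s)=\cG\Big(K_0-\kappa(1-s)K_Q+\frac\kappa8(1-s)^2E\Big)\ .\label{eq:kick}
\end{align}
We call $\cK=\cK(0)$ a \emph{kick} on $Q$. The family~\eqref{eq:kick} joins it to the identity at $s=1$. Near that point it describes pure damping:
\begin{align}
\cK(1-\eta)=\mathrm{id}-\kappa\eta\sum_{j\in Q}\theta_j\partial_j+O(\eta^2)\ .\label{eq:damping}
\end{align}

\begin{lemma}\label{lem:kickball}
For $|s|\leq1$ and $\frac12\leq r\leq1$, the map $\cK(s)$ and its transpose carry $\BB_r$ into itself.
\end{lemma}
\begin{proof}
The transpose has the same form with $E$ replaced by $K_0EK_0$, so it suffices to treat $\cK(s)$. In the variable $\Lambda_rM\Lambda_r$, the transformation~\eqref{eq:mobius} has blocks $A/r$, $B$, $rC$. This rescaling leaves $K_0$ and $K_Q$ unchanged and increases $\|E\|$ by at most a factor $2$. The rescaled matrix is a direct sum over $Q$ and its complement. On the complement it has norm at most $1$. On $Q$ its norm is at most $|1-\kappa+\kappa s|+\frac\kappa4|1-s|^2$. This is at most $1$, because
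\[
|1-\kappa+\kappa s|^2=1-\kappa+\kappa|s|^2-\kappa(1-\kappa)|1-s|^2\leq1-\frac\kappa2|1-s|^2\ .
\]
Finally $\|C\|\leq\kappa/2<1$, so Lemma~\ref{lem:contraction} applies.
\end{proof}

\begin{lemma}\label{lem:ratio}
Let $M,D\in\BB_1$ with $\pair{e_D}{e_M}\neq0$, and suppose that one of them lies in $\BB_{1-\delta}$. Then for $0\leq s\leq1$,
\[
\pair{e_D}{\cK(s)e_M}=e^{\phi}\pair{e_D}{e_M}\qquad\textrm{with}\quad|\phi|\leq1/6\ .
\]
\end{lemma}
\begin{proof}
Put $W=D\oplus M$. By~\eqref{eq:det} the matrix $I-K_0W$ is invertible. We first show that $G=W(I-K_0W)^{-1}$ satisfies
\begin{align}
\|(\Pi\oplus\Pi)G(\Pi\oplus\Pi)\|\leq4/\delta\ .\label{eq:green}
\end{align}
By symmetry we may assume $M\in\BB_{1-\delta}$. Let $(f,g)$ be a unit vector supported on active indices, and let $(x,y)=(I-K_0W)^{-1}(f,g)$. Then
\[
x=f+My\ ,\qquad y=g+Dx\ ,\qquad G(f,g)=(y-g,My)\ .
\]
Put $z=(\Pi My,\Pi y)$. From $|\Lambda_{1-\delta}My|\leq|\Lambda_{1-\delta}^{-1}y|$ and $|Dx|\leq|x|$ we get
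\begin{align*}
\delta|z|^2\leq|y|^2-|My|^2&\leq\left(|x|^2-|My|^2\right)+\left(|y|^2-|Dx|^2\right)\\
&=|f|^2+2\re f^\dagger My+2\re g^\dagger y-|g|^2\leq1+2|z|\ .
\end{align*}
Thus $|z|\leq3/\delta$. The active part of $G(f,g)$ has norm at most $|z|+1$, which proves~\eqref{eq:green}.

Write $\cK(s)=\cG(K_0+F)$. The matrix $F$ is supported on active indices, has rank at most $4q$, and satisfies $\|F\|\leq2\kappa$. Hence $FG$ has at most $4q$ nonzero eigenvalues $\mu_i$, with $|\mu_i|\leq8\kappa/\delta=0.08/q\leq0.04$. By~\eqref{eq:det}, the square of the ratio $\pair{e_D}{\cK(s)e_M}/\pair{e_D}{e_M}$ is $\det(I-FG)$. Scaling $F$ continuously to zero fixes the sign of the square root. We may therefore take $\phi=\frac12\sum_i\log(1-\mu_i)$, and $|\phi|\leq0.16/0.96=1/6$.
\end{proof}

\begin{lemma}\label{lem:decompose}
On even operators, a perturbation of degree $2q$ and strength $U$ can be written as $\cV=\sum_au_a\cK_a$. Here $\cK_a$ is a kick on a set $Q_a$, the coefficients $u_a$ are real and nonzero, and
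\[
\max_j\sum_{a:\,j\in Q_a}|u_a|\leq C_q\,U\kappa^{-q}
\]
for a constant $C_q$. For fixed $q$, each term of $\cV$ contributes a bounded number of kicks, computable in constant time.
\end{lemma}
\begin{proof}
Consider one term~\eqref{eq:term}, and let $Q$ be its set of indices. By~\eqref{eq:leftright}, it is a linear combination of normal-ordered monomials in the $\theta_j$ and $\partial_j$ with $j\in Q$. The monomials have even degrees $2p\leq2q$, and the absolute values of their coefficients sum to at most a constant times $|v|$. The term maps real polynomials to real polynomials, so we may replace the coefficients by their real parts.

Let $F$ range over the real matrices~\eqref{eq:block} with blocks supported on $Q\times Q$. By~\eqref{eq:normal}, the map $\Psi(F)=\cG(K_0+\kappa F)$ is a polynomial of degree at most $2q$ in the independent entries of $F$. Take a normal-ordered monomial of degree $2p$ and group its factors into pairs. Each pair corresponds to an entry of $F$. The coefficient in $\Psi$ of the product of these entries is $\pm\kappa^p$ times the monomial.

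Choose a product grid of matrices $E$ inside the unit ball, with $2q+1$ values for each independent entry. By Lagrange interpolation, every coefficient of $\Psi$ is a real linear combination of the values $\Psi(-K_Q+E/8)$ on this grid, with weights bounded in terms of $q$. These values are kicks on $Q$. Summing over monomials and terms proves the lemma.
\end{proof}

We now fix $\alpha_q=(300q)^{1-q}/(10C_q)$. Condition~\eqref{eq:threshold} then gives
\begin{align}
\max_j\sum_{a:\,j\in Q_a}|u_a|\leq\frac{\gamma}{10\kappa}=30q\Gamma\ .\label{eq:budget}
\end{align}

Fix a sequence of outcomes $m$. It determines all operations up to its last measurement, and $\Pr(m)$ is the trace of the resulting unnormalized state. Let $\Omega$ be the set of pairs $x=(a,t)$, where $t$ is a time within a gate (iv) and $a$ labels a kick in the decomposition of $\cV(t)$. An integral over $\Omega$ means a sum over $a$ and an integral over $t$. The coefficients of Lemma~\ref{lem:decompose} form a function $u$ on $\Omega$, and~\eqref{eq:budget} gives
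\begin{align}
\nu:=1+\int_\Omega|u(x)|\,dx\leq1+60qN\Gamma T\ .\label{eq:mass}
\end{align}

A \emph{configuration} is a finite set $\xi\subset\Omega$ of points with distinct times. Let $w(\xi)$ be the trace obtained by deleting all perturbations and inserting $\cK_a$ at time $t$ for each $(a,t)\in\xi$. This is a real number. For a bounded measurable function $\lambda:\Omega\to\mathbb{C}$, define
\begin{align}
Z(\lambda;\xi)=\sum_{n\geq0}\frac1{n!}\int_{\Omega^n}\lambda(x_1)\cdots\lambda(x_n)\,w(\xi\cup\{x_1,\ldots,x_n\})\,dx_1\cdots dx_n\ ,\label{eq:dyson}
\end{align}
and put $Z(\lambda)=Z(\lambda;\emptyset)$. This is the absolutely convergent Dyson series for the circuit in which $\cV(t)$ is replaced by $\sum_a\lambda(a,t)\cK_a$ and the kicks of $\xi$ are inserted. In particular,
\[
\Pr(m)=Z(u)\ ,
\]
while $Z(0)=w(\emptyset)$ is the probability of $m$ without perturbations. We abbreviate $\xi\cup\{y\}$ to $\xi\cup y$.

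\subsection{Absence of zeros\label{sec:zeros}}
The next lemma is the core of the argument and does not involve fermions. It eliminates variables one at a time while maintaining an invariant. In this respect it resembles Asano contraction~\cite{Asano}, recently applied to quantum systems in~\cite{WBGL,RMZT}, and the barrier method of~\cite{MSS}. Here the invariant is a bound on ratios, and the Schwarz--Pick lemma preserves it with no loss. Let $\DD$ be the open unit disc.

\begin{lemma}\label{lem:sum}
Let $f$ be holomorphic and nowhere zero on $\DD^n$. Let $0<\eta_i\leq\frac12$, and suppose that
\begin{align}
\left|\frac{f|_{s_i=0}}{f|_{s_i=1-\eta_i}}-1\right|\leq\frac12\label{eq:invariant}
\end{align}
for every $i$ and all values of the other variables. Given complex numbers $z_i$ with $|z_i|\leq\eta_i/4$, define
\[
\cS_if=f|_{s_i=1-\eta_i}+z_i\,f|_{s_i=0}\ ,\qquad\cS=\cS_1\cdots\cS_n\ .
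\]
Then $\cS f\neq0$. Moreover, if $g$ is holomorphic and all values of $g/f$ lie in a closed disc, then $\cS g/\cS f$ lies in the same disc.
\end{lemma}
\begin{proof}
First let $n=1$, and put $a=1-\eta$ and $R=f(0)/f(a)$. Since $|zR|\leq3\eta/8\leq3/16$, we have $\cS f=f(a)(1+zR)\neq0$. Replacing $g$ by a linear combination of $g$ and $f$, we may assume that the given disc is the closed unit disc. With $h=g/f$,
\begin{align}
\frac{\cS g}{\cS f}=h(a)+z'\big(h(0)-h(a)\big)\ ,\qquad|z'|=\left|\frac{zR}{1+zR}\right|\leq\frac\eta2\ .\label{eq:average}
\end{align}
The Schwarz--Pick lemma gives
\[
|h(0)-h(a)|\leq a\,|1-h(a)^*h(0)|\leq1-|h(a)|^2+a\,|h(0)-h(a)|\ .
\]
Hence $\eta|h(0)-h(a)|\leq2(1-|h(a)|)$, and the quotient~\eqref{eq:average} has modulus at most $1$.

For general $n$, apply this case to $s_n$ with the other variables held fixed. It shows that $\cS_nf$ is nowhere zero and that $\cS_ng/\cS_nf$ takes values in the given disc. For each $i<n$, apply it also with $f|_{s_i=1-\eta_i}$ in place of $f$ and $f|_{s_i=0}$ in place of $g$. This shows that $\cS_nf$ again satisfies~\eqref{eq:invariant}. Induction on $n$ completes the proof.
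\end{proof}

To use Lemma~\ref{lem:sum}, we need each variable to sit at a distance $\eta_i$ from the boundary of the disc. By~\eqref{eq:damping}, that distance can be paid for with damping taken from the bath.

\begin{lemma}\label{lem:zerofree}
Assume~\eqref{eq:budget}, and let $|\lambda|\leq5|u|$ pointwise. For every configuration $\xi$ and every point $y$ whose time does not occur in $\xi$,
\begin{align}
|Z(\lambda;\xi\cup y)-Z(\lambda;\xi)|\leq\tfrac12|Z(\lambda;\xi)|\ .\label{eq:key}
\end{align}
If $w(\emptyset)=0$, then $\Pr(m)=0$. Otherwise $w(\xi)>0$ and $Z(\lambda;\xi)\neq0$ for all such $\lambda$ and $\xi$.
\end{lemma}
\begin{proof}
Inequality~\eqref{eq:key} is preserved under limits, so we may make three approximations. No convergence rates are needed.

First, we take $\lambda$ to be a step function of time, since~\eqref{eq:dyson} is continuous in $\lambda\in L^1(\Omega)$.

Second, in every reset and measurement we multiply the blocks $A$ and $C$ by a number slightly less than $1$. By Lemmas~\ref{lem:contraction} and~\ref{lem:flow}, all operations (i)--(iii) and their transposes then carry $\BB_1$ into itself.

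Third, we divide each gate (iv) into short intervals on which $\cL_0$, $u$ and $\lambda$ are constant. We include the times of $\xi\cup y$ among the endpoints. On one such interval, put
\[
\cL_1=\cL_0+20\kappa\sum_a|u_a|\sum_{j\in Q_a}\theta_j\partial_j\ .
\]
By~\eqref{eq:forward} and~\eqref{eq:L0}, this is the quadratic Liouvillian with bath matrix $\bM-5\kappa\sum_a|u_a|\Pi_{Q_a}$. By~\eqref{eq:noise} and~\eqref{eq:budget}, that matrix lies between $\frac\gamma2\Pi$ and $\Gamma\Pi$. If the interval has length $\Delta$, we replace the evolution over it by
\begin{align}
e^{\Delta\cL_1}\prod_a\big[\cK_a(1-\eta_a)+z_a\cK_a(0)\big]\ ,\qquad\eta_a=20\Delta|u_a|\ ,\quad z_a=\Delta\lambda(a,t)\ ,\label{eq:trotter}
\end{align}
with the factors in any order. By~\eqref{eq:damping}, this equals $\mathrm{id}+\Delta(\cL_0+\sum_a\lambda(a,t)\cK_a)+O(\Delta^2)$. The correct evolution is therefore recovered as the mesh tends to zero. We have $|z_a|\leq\eta_a/4$, and $\eta_a\leq\frac12$ for a fine mesh.

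Number all the square brackets in the circuit by $i=1,\ldots,n$. Let $f(s_1,\ldots,s_n)$ be the trace of the circuit with the kicks of $\xi$ inserted and the $i$-th bracket replaced by the corresponding $\cK_a(s_i)$. Define $g$ in the same way with $\xi\cup y$ in place of $\xi$. Both are polynomials, and $\cS f$ and $\cS g$ are our approximations to $Z(\lambda;\xi)$ and $Z(\lambda;\xi\cup y)$. The covariance matrix of the vacuum lies in $\BB_1$, and each factor carries $\BB_1$ into itself. Hence $f$ has no zeros on the closed polydisc.

Now cut the circuit defining $f$ at the position of $y$, or at the $i$-th bracket, which we remove. Let $t_1$ and $t_2$ be the times spent evolving under the generators $\cL_1$ before and after the cut, within the gate that contains it. By Lemmas~\ref{lem:flow} and~\ref{lem:kickball}, the part of the circuit before the cut produces a nonzero multiple of $e_M$ with $M\in\BB_{r(t_1)}$. Apply the same lemmas to the transposed maps, starting from the final trace $\pair{e_0}{\cdot}$. They show that the part after the cut is a nonzero multiple of $\pair{e_D}{\cdot}$ with $D\in\BB_{r(t_2)}$.

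Since $t_1+t_2\geq1/\Gamma$, one of $M$ and $D$ lies in $\BB_{1-\delta}$. Also $\pair{e_D}{e_M}\neq0$, because up to a nonzero factor it is $f$ or $f|_{s_i=1}$. By Lemma~\ref{lem:ratio}, both $g/f$ and the ratio in~\eqref{eq:invariant} have the form $e^\phi$ with $|\phi|\leq1/3$. As $e^{1/3}-1<\frac12$, Lemma~\ref{lem:sum} gives $|\cS g/\cS f-1|\leq\frac12$. This proves~\eqref{eq:key}.

At $\lambda=0$, inequality~\eqref{eq:key} shows that the real numbers $w(\xi)$ are either all zero or all positive. In the first case $Z(u)=0$. In the second case, use
\begin{align}
\frac{d}{d\sigma}Z(\sigma\lambda;\xi)=\int_\Omega\lambda(y)\,Z(\sigma\lambda;\xi\cup y)\,dy\ ,\qquad0\leq\sigma\leq1\ .\label{eq:derivative}
\end{align}
By~\eqref{eq:key}, the right-hand side is bounded by a constant times $|Z(\sigma\lambda;\xi)|$. Since $Z(0;\xi)\neq0$, Gr\"onwall's inequality shows that $Z(\lambda;\xi)\neq0$.
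\end{proof}

\subsection{Simulation for nonnegative weights\label{sec:positive}}
The weight $w(\xi)$ can be computed in time $O((\nop+|\xi|)N^3)$ by propagating a real covariance matrix. For (i)--(iii) and for the evolution between kicks we use the algorithm of~\cite{BK}. For a kick we use~\eqref{eq:mobius}. Its scalar factor is the positive square root of $\det(I-CM)$, because it does not vanish as $C$ is scaled to zero. By Lemma~\ref{lem:kickball}, the output of a kick is again a valid covariance matrix.

The algorithm first computes $w(\emptyset)$, and returns $0$ if it vanishes. Assume from now on that $w(\emptyset)>0$. By Lemma~\ref{lem:zerofree},
\[
R_y(\xi):=\frac{w(\xi\cup y)}{w(\xi)}\in[\tfrac12,\tfrac32]\ .
\]
For $|\lambda|\leq5|u|$, Eq.~\eqref{eq:derivative} gives $Z(\lambda)=w(\emptyset)e^{\Phi(\lambda)}$, where
\begin{align}
\Phi(\lambda)=\int_0^1d\sigma\int_\Omega\lambda(y)\,\frac{Z(\sigma\lambda;\{y\})}{Z(\sigma\lambda)}\,dy\ ,\qquad|\Phi(\lambda)|\leq\frac{15}2\nu\ .\label{eq:logZ}
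\end{align}

\begin{lemma}\label{lem:positive}
Let $0\leq\lambda\leq|u|$ be constant in time on each constant piece of the gates. Then $\Phi(\lambda)$ can be estimated within additive error $\epsilon'$, with failure probability $p$, in time polynomial in $N$, $\nop$, $\nu$, $1/\epsilon'$ and $\log(1/p)$.
\end{lemma}
\begin{proof}
We pass from the absence of zeros to a bound on influences, as in~\cite{CLV}, and then use path coupling~\cite{BD}. The bound is
\begin{align}
\int_\Omega|u(y)|\,|R_y(\xi\cup x)-R_y(\xi)|\,dy\leq\frac15\ .\label{eq:influence}
\end{align}
To prove it, let $h(y)$ be $5|u(y)|$ times the sign of $R_y(\xi\cup x)-R_y(\xi)$. By Lemma~\ref{lem:zerofree}, the function $z\mapsto Z(zh;\xi\cup x)/Z(zh;\xi)-1$ is holomorphic on $\DD$ and bounded by $\frac12$. Its derivative at zero therefore has modulus at most $\frac12$. By~\eqref{eq:dyson}, this derivative equals
\[
R_x(\xi)\int_\Omega h(y)\big(R_y(\xi\cup x)-R_y(\xi)\big)\,dy\ .
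\]
Since $R_x(\xi)\geq\frac12$, Eq.~\eqref{eq:influence} follows.

The terms of the series for $Z(\lambda)$ are nonnegative, so they define a probability measure $\pi_\lambda$ on configurations. Consider the birth-and-death process~\cite{Preston} in which each point dies at rate $1$ and new points are born at rate $\lambda(y)R_y(\xi)\,dy$. It satisfies detailed balance with respect to $\pi_\lambda$. To simulate it, propose births at rate $\frac32\lambda(y)\,dy$ and accept each with probability $\frac23R_y(\xi)$.

Run one copy from the empty configuration and another from $\pi_\lambda$. Use the same proposals and the same uniform variables for acceptance, and let common points die together. Let $d$ be the size of the symmetric difference of the two configurations $\xi,\xi'$. Deaths reduce $d$ by one at rate $d$. Births increase it by one at rate
\[
\int_\Omega\lambda(y)\,|R_y(\xi)-R_y(\xi')|\,dy\leq\frac d5\ ,
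\]
where we applied~\eqref{eq:influence} along a path from $\xi$ to $\xi'$ through $\xi\cap\xi'$. The initial expectation of $d$ is the stationary death rate. This equals the stationary birth rate and so is at most $\frac32\nu$. After a time $\tau$, the first copy is therefore within $\frac32\nu e^{-4\tau/5}$ of $\pi_\lambda$ in total variation distance. The same holds with $\sigma\lambda$ in place of $\lambda$, for $0\leq\sigma\leq1$.

The quotient in~\eqref{eq:logZ} is the mean of $R_y(\xi)$ under $\pi_{\sigma\lambda}$. Assume $\lambda\neq0$, since $\Phi(0)=0$. Draw $\sigma$ uniformly from $[0,1]$, draw $y$ with density proportional to $\lambda$, and draw $\xi$ from $\pi_{\sigma\lambda}$. Then $R_y(\xi)\int_\Omega\lambda$ has mean $\Phi(\lambda)$ and lies in $[0,\frac32\nu]$. Running the process for a time $\tau=O(\log(2\nu/\epsilon'))$ instead of drawing $\xi$ exactly gives a bias of at most $\epsilon'/2$. By Chebyshev's inequality, the mean of $O(\nu^2/\epsilon'^2)$ samples has error at most $\epsilon'$ with probability $0.9$.

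Each sample involves a Poisson number of proposals with mean $O(\nu\tau)$, so the expected cost is polynomial. We abort a run that exceeds ten times this polynomial bound. The median of $O(\log(1/p))$ runs has the required failure probability.
\end{proof}

\subsection{Extrapolation to signed weights\label{sec:extrapolate}}
It remains to reach $\lambda=u$. Continuation from a region without a sign problem is a common heuristic in Monte Carlo simulation~\cite{dFP}. As in Barvinok's interpolation method~\cite{Barvinok}, the absence of zeros turns it into an algorithm with a guaranteed error.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Write $u=u_+-u_-$ in terms of its positive and negative parts, and define
\[
\varphi(z)=\Phi(u_++zu_-)\ .
\]
Then $\Pr(m)=w(\emptyset)e^{\varphi(-1)}$. By Lemma~\ref{lem:zerofree} and~\eqref{eq:logZ}, the function $\varphi$ is holomorphic on $|z|\leq5$ and bounded there by $\frac{15}2\nu$. For $0\leq z\leq1$, it can be estimated by Lemma~\ref{lem:positive}.

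Let $\varphi_k$ be the polynomial of degree at most $k$ that agrees with $\varphi$ at the points $z_i=i/k$, for $i=0,\ldots,k$. Hermite's remainder formula gives
\[
|\varphi(-1)-\varphi_k(-1)|=\frac1{2\pi}\left|\oint_{|z|=5}\frac{\varphi(z)}{z+1}\prod_{i=0}^k\frac{-1-z_i}{z-z_i}\,dz\right|\leq5\nu\,2^{-k}\ .
\]
The value $\varphi_k(-1)$ is a linear combination of the $\varphi(z_i)$. The absolute values of the Lagrange coefficients sum to at most
\[
\sum_{i=0}^k\frac{(2k)^k}{i!\,(k-i)!}=\frac{(4k)^k}{k!}\leq(4e)^k\ .
\]
Take $k=\lceil\log_2(20\nu/\epsilon)\rceil$. Estimate each $\varphi(z_i)$ within $\epsilon'=\epsilon(4e)^{-k}/4$, with failure probability $1/(3k+3)$. Then $1/\epsilon'$ is polynomial in $\nu/\epsilon$. With probability at least $2/3$ we obtain $\varphi(-1)$ within $\epsilon/2$, and hence $\Pr(m)$ within a factor $1\pm\epsilon$. Together with~\eqref{eq:mass}, this proves (a).

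For (b), generate the outcomes one at a time. Given the outcomes $m$ so far, estimate $\Pr(m0)$ and $\Pr(m1)$ by (a). Take medians so that both the relative error and the failure probability of each estimate are at most $\epsilon/(5\nop)$. Choose the next outcome with probabilities proportional to the two estimates. Each conditional distribution is then correct within $\epsilon/\nop$, and there are at most $\nop$ measurements.
\end{proof}

\section{Universality above the threshold\label{sec:hard}}
We now show that the dependence of~\eqref{eq:threshold} on $\gamma$ and $\Gamma$ cannot be improved unless $\mathsf{BPP}=\mathsf{BQP}$.

\begin{theorem}\label{thm:hard}
For every $q\geq2$ there is a constant $\beta_q$ with the following property. Fix $\gamma,\Gamma,U$ with $\Gamma\geq\beta_q\gamma$ and $U\geq\beta_q^q\,\gamma(\gamma/\Gamma)^{q-1}$. Then the operations (i)--(iv) simulate any quantum circuit with bounded error and polynomial overhead.
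\end{theorem}

The proof prepares a noisy magic state with a Gaussian filter and converts it into a gate, following Bravyi~\cite{B06}. Gaussian filters are also used by Luo and Bakalov~\cite{LB}, who show that a full-rank source cannot be distilled to a pure magic state by fermionic linear optics. We remove the remaining error by fault tolerance instead. We use the threshold theorem in the following form~\cite{AGP}. There is a constant $\epsilon_0>0$ such that quantum circuits can be simulated with polylogarithmic overhead if locations are faulty independently with probability below $\epsilon_0$. The faults may act arbitrarily on the qubits of the faulty locations and on a common environment.

\begin{proof}
Put $p=\gamma/\Gamma$ and $\tau=(\beta_qp)^{1/2}\leq1$. Define $\vartheta\in(0,\pi/4]$ by $\tan\vartheta=\tau^{2q}$. Then $\vartheta\Gamma\leq(\beta_qp)^q\Gamma\leq U$.

\emph{Preparing a magic state.} Take active Majorana operators $c_1,\ldots,c_{2q}$ and inactive ones $d_1,\ldots,d_{2q}$. Prepare the Gaussian state $\ket{\emptyset}$ with $ic_jd_j=1$ for all $j$, using a spare mode to fix the parity if necessary. The vectors $\ket S=c_S\ket\emptyset$ are the number states of the $2q$ modes $(c_j,d_j)$. Let $\hat c=i^qc_1\cdots c_{2q}$ and $G=e^{-i\pi\hat c/4}$. Apply a gate (iv) of duration $1/\Gamma$, with Hamiltonian $\vartheta\Gamma\hat c$ and Lindblad operators $\sqrt\gamma\,c_j$.

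This gate is a mixture of unitary trajectories. The number $k$ of jumps $c_j$ has a Poisson distribution with mean $4qp$. Each jump anticommutes with $\hat c$. Up to a sign, a trajectory therefore produces $c_Se^{-i\vartheta'\hat c}\ket\emptyset$ with $|S|\leq k$ and $|\vartheta'|\leq\vartheta$. If $k=0$, then $\vartheta'=\vartheta$.

Next, couple each mode $(c_j,d_j)$ to an occupied ancilla by a beam splitter of transmission amplitude $\tau$. Accept if all ancillas are found occupied. This applies the filter $\ket S\mapsto\tau^{2q-|S|}\ket S$. The trajectory without jumps becomes $\sqrt2\sin\vartheta\,G\ket\emptyset$, whose squared norm is at least $\tau^{4q}$. A trajectory with $k$ jumps has squared norm at most $\tau^{4q-2k}+\sin^2\vartheta\leq2\tau^{4q-2k}$ after the filter. The accepted state is thus a mixture of $G\ket\emptyset$ with an error state whose weight is at most
\[
2\sum_{k\geq1}\frac{(4qp)^k}{k!}\tau^{-2k}=2\left(e^{4q/\beta_q}-1\right)\ .
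\]
Choose $\beta_q$ so that this is below $\epsilon_0$. The acceptance probability is a positive constant, so repetition supplies independent copies.

\emph{Applying the gate.} Let $b_1,\ldots,b_{2q}$ be Majorana operators of a data state $\ket\psi$. Adjoin $G\ket\emptyset$ and measure every $ib_jd_j$. The projectors $(I\pm ib_jd_j)/2$ commute with $G$. On a state with $ic_jd_j=1$, they act as $(I\pm b_jc_j)/2$. Put $B=\prod_je^{\pi b_jc_j/4}$. The state after the measurement is proportional to
\[
GWB\ket\psi\ket\emptyset=(GWG^\dagger)\,B\,(B^\dagger GB)\ket\psi\ket\emptyset\ ,
\]
where $W$ is the product of the $b_jc_j$ with outcome $-1$. Up to a phase, $GWG^\dagger$ is an even Majorana monomial, and hence a Gaussian unitary. Undoing it, and then undoing $B$, leaves the gate $B^\dagger GB=\exp(-i\pi\,i^qb_1\cdots b_{2q}/4)$ applied to the data.

\emph{Fault tolerance.} Assign two modes to each qubit. Define its Pauli operators by $Z=ibb'$ and $X=ib'b''$, where $b,b',b''$ are three of the four Majorana operators. The Pauli algebras of different qubits commute, so the Fock space factors into the qubits and an environment. Single-qubit gates, preparations and measurements are noiseless operations (i)--(iii). To apply $e^{-i\pi Z\otimes Z/4}$, let $b_1,\ldots,b_4$ be the operators defining the two $Z$'s, and take the remaining $b_j$ from fresh vacuum modes. These gates form a universal set.

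If the magic state is in error, the procedure still involves only even operators on $b_1,\ldots,b_{2q}$ and on ancillas. These commute with the Pauli operators of all other qubits. The fault therefore affects only the two qubits concerned and the environment. Faults occur independently with probability below $\epsilon_0$, so the threshold theorem applies.
\end{proof}

\appendix

\section{Sampling from the steady state\label{sec:steady}}
Lemma~\ref{lem:sum} also shows that the interacting evolution forgets its initial state. Stability of rapid mixing under local perturbations is known for several classes of quadratic Liouvillians~\cite{MRSCT}. We need only a polynomial mixing time, but we need it for an arbitrary quadratic Hamiltonian.

\begin{corollary}
Let $\cL=\cL_0+\cV$ be a time-independent generator as in (iv), with all modes active, and assume~\eqref{eq:threshold}. For all even states $\rho,\rho'$ and integers $n\geq0$,
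\begin{align}
\big\|e^{n\cL/\Gamma}(\rho-\rho')\big\|_1\leq16^N(1-\delta)^n\ .\label{eq:mixing}
\end{align}
Hence $\cL$ has a unique even steady state. Its occupation numbers can be sampled with error $\epsilon$ in time polynomial in $N$, the number of terms of $\cV$, $\Gamma/\gamma$ and $1/\epsilon$.
\end{corollary}
\begin{proof}
For an even operator $O=\sum_So_S\hat c_S$, put
\[
p_O(M)=\tr(Oe_M)=\sum_So_S\pf(M[S])\ .
\]
Let $\mathrm{rad}(O)$ be the radius of the smallest closed disc containing $p_O(\BB_1)$. Let $O'$ be the Heisenberg evolution of $O$ for a time $1/\Gamma$. We claim that $\mathrm{rad}(O')\leq(1-\delta)\,\mathrm{rad}(O)$.

Since all modes are active, $\BB_r=r\BB_1$. Let $h$ be a polynomial with $|h|\leq1$ on $\BB_1$ and $|h(0)|<1$. Apply the Schwarz--Pick lemma on each complex line through the origin. It shows that $h(\BB_r)$ lies in the disc $\{z:|z-h(0)|\leq r|1-h(0)^*z|\}$, whose radius is $r(1-|h(0)|^2)/(1-r^2|h(0)|^2)\leq r$. If $|h(0)|=1$, then $h$ is constant. It follows that $p_O(\BB_{1-\delta})$ lies in a closed disc of radius $(1-\delta)\,\mathrm{rad}(O)$.

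Fix $M\in\BB_1$. Discretize $e^{\cL/\Gamma}$ as in~\eqref{eq:trotter}, with $\lambda=u$, and replace the brackets by the maps $\cK_a(s_i)$. Apply the result to $e_M$. Let $f(s)$ be the trace of the output, and let $g(s)$ be its trace against $O$. The proof of Lemma~\ref{lem:zerofree} used only that the initial covariance matrix lies in $\BB_1$, so $f$ satisfies the hypotheses of Lemma~\ref{lem:sum}. By Lemmas~\ref{lem:flow} and~\ref{lem:kickball}, $g/f=p_O(M')$ for some $M'\in\BB_{1-\delta}$. Thus $\cS g/\cS f$ lies in the disc found above. As the mesh tends to zero, $\cS g\to p_{O'}(M)$, and $\cS f\to1$ because $\cL$ preserves the trace. This proves the claim.

There are $4^N/2$ even sets $S$, and $|\pf(M[S])|\leq1$ on $\BB_1$. Hence $\|O\|\leq1$ implies $\mathrm{rad}(O)\leq4^N$. Conversely, $|o_S|\leq\mathrm{rad}(O)$ for every $O$ and every $S\neq\emptyset$. To see this, let $J\in\BB_1$ be supported on $S\times S$ with $\pf(J[S])=1$, and apply Cauchy's estimate to the coefficient of $z^{|S|/2}$ in $p_O(zJ)$. After $n$ steps, every non-identity coefficient of the evolved observable is therefore at most $4^N(1-\delta)^n$. Summing these against $\rho-\rho'$ gives~\eqref{eq:mixing}.

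To sample from the steady state, apply Theorem~\ref{thm:main}(b) to a single gate with $\Gamma T=O\big((N+\log(1/\epsilon))/\delta\big)$, followed by a measurement of all modes.
\end{proof}

\end{document}
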